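# A short proof of optimal ultracontractivity for $\mathscr R$-diagonal dilation semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved that the dilation semigroup of a $*$-free family of $\mathscr R$-diagonal operators, not all multiples of Haar unitaries, has $L^2\to L^\infty$ norm of exact order $1/t$. We prove both bounds by elementary Hilbert space arguments, without cumulants or non-crossing partitions. For the upper bound, we split each generator into a creation part and an annihilation part. This gives the Kemp–Speicher strong Haagerup inequality with a much smaller general constant. The lower bound follows from one algebraic identity.

## 1. Statements and previous work

Let $(a_i)_{i\in I}$ be a finite or countable family of $*$-free $\mathscr R$-diagonal operators in a von Neumann algebra with a faithful normal tracial state $\tau$. Put $M=W^*(a_i:i\in I)$ and $\|x\|_2=\tau(x^*x)^{1/2}$.

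For a word $w=i_1\cdots i_n$, write $|w|=n$ and $a_w=a_{i_1}\cdots a_{i_n}$. The empty word gives $1$. We use the same notation for other families of operators. Let $L^2_{hol}$ be the closed span of the $a_w$ in $L^2(M)$. The *dilation semigroup* on $L^2_{hol}$ is
$$D_ta_w=e^{-|w|t}a_w .$$

Discarding zero generators and rescaling the others does not change $M$, $L^2_{hol}$ or $D_t$. We therefore assume $\|a_i\|_2=1$ and set $C=\sup_i\|a_i\|\ge 1$.

**Theorem A.** *Let $a$ be any of the generators, and let $\sigma=\|aa^*-1\|_2$. For every $t>0$,*
$$\frac{\sigma e^{-4t}}{\sqrt8\,(1-e^{-2t})}\ \le\ \|D_t:L^2_{hol}\to M\|\ \le\ \frac{2C}{1-e^{-2t}} .$$
*The lower bound already holds on the closed span of the powers of $a$.*

If $\sigma=0$, then $a$ is an $\mathscr R$-diagonal unitary, that is, a Haar unitary. Also, $2t/3\le1-e^{-2t}\le2t$ for $0<t<1$. So if some generator $a$ is not a Haar unitary, Theorem A gives
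$$\alpha\,t^{-1}\le\|D_t:L^2_{hol}\to M\|\le\beta\,t^{-1}\qquad(0<t<1),$$
with $\alpha=\sigma e^{-4}/\sqrt{32}>0$ and $\beta=3C$.

This is Kemp's optimal ultracontractivity theorem [K, Theorem 1.3] at full strength. The condition $C<\infty$ is automatic for finite $I$ and appears in Kemp's precise statement [K, §3.3]. It is necessary for the upper bound, since $\|D_ta_i\|=e^{-t}\|a_i\|$.

We also prove the other theorem of Kemp's introduction [K, Theorem 1.1]. The *charge* of a monomial in the $a_i$ and $a_i^*$ is the number of unstarred letters minus the number of starred ones.

**Theorem B.** *The maps $D_t$ extend from the span of the $a_w$ to a semigroup of normal, unital, trace-preserving, completely positive maps on $M$. The extension multiplies each monomial of charge $q$ by $e^{-|q|t}$.*

The auxiliary results of [K], on Mehler kernels and on $L^p$ for finite $p$, are neither used nor treated here.

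### Previous proofs

The upper bound is due to Kemp and Speicher [KS], and [K] quotes it. It rests on their *strong Haagerup inequality*
$$\|f\|\le515\sqrt e\,C^2\sqrt n\,\|f\|_2,\qquad f=\sum_{|w|=n}c_wa_w,\quad n\ge1 .$$
They expand all even moments of $f$ in free cumulants, count non-crossing partitions, and compare with an auxiliary operator having positive cumulants. Powers of one operator had been treated earlier by Larsen [L]. De la Salle [dlS] extended the inequality to operator coefficients, and Brannan [B] extended it to families with quantum symmetries. Both also use cumulants.

Kemp and Miyagawa [KM] gave a non-combinatorial proof of the inequality, and proved the sharp rate $1/t$, for circular and $q$-circular systems. They use creation and annihilation operators and an induction on the degree. Their proof does not cover general $\mathscr R$-diagonal operators.

Kemp's lower bound uses the test vector $\psi=\sum_n s^na^n$ and, following a suggestion of Haagerup, the inequality $\|\psi\|\,\|\psi\|_2\ge\|\psi\psi^*\|_2$. He estimates the right side by enumerating non-crossing partitions and bounding a triple sum. Haagerup, Kemp and Speicher [HKS] later found the exact asymptotics of $\|\psi\|$ using $\mathscr R$-transforms.

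### What is new

1. Lemma 1 splits an arbitrary $\mathscr R$-diagonal operator into a creation part and an annihilation part.
2. With this splitting, Pythagoras' theorem and Cauchy–Schwarz give the strong Haagerup inequality with constant $2C\sqrt{n+1}$. The induction of [KM] is not needed. To my knowledge, this is the first proof of the general inequality that avoids cumulants, and the first general constant linear in $C$. For Haar unitaries and for generators with non-negative cumulants, [KS] has the better numerical factor $\sqrt e$.
3. Identity (6) replaces the enumeration in the lower bound.

We keep Kemp's test vector and Haagerup's suggestion. Projecting onto the first letter of a reduced word is a standard device (see [HP], [RX]), and expansion (5) is familiar for circular systems [KM].

Kemp's proof of Theorem B averages rotation automorphisms against the Poisson kernel and is already short. Section 5 recasts the same idea as a standard Schur multiplier argument, which avoids the automorphisms and the integral.

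## 2. The model

The only fact we need about $\mathscr R$-diagonality is its usual equivalent definition [NS, Theorem 15.10]:

> An operator $h$ is $\mathscr R$-diagonal if and only if $uh$ has the same $*$-distribution as $h$, where $u$ is a Haar unitary $*$-free from $h$.

Let $h_i$ be a copy of $a_i$ and let $u_i$ be a Haar unitary. Let $N$ be the tracial free product of all the algebras $W^*(u_i)$ and $W^*(h_i)$. The families $(u_ih_i)$ and $(a_i)$ have the same joint $*$-distribution. This distribution determines the generated tracial von Neumann algebra, so we may assume
$$a_i=u_ih_i .$$
Then $a_ia_i^*a_i=u_i(h_ih_i^*h_i)$. By freeness, $a_i$ and $a_ia_i^*a_i$ have trace zero. Hence so do their copies $h_i$ and $h_ih_i^*h_i$.

Let $N$ act on $H=L^2(N)$ by left multiplication. By the construction of the free product [VDN, Chapter 1],
$$H=\mathbb C1\ \oplus\bigoplus_{m\ge1}\ \bigoplus_{A_1\ne A_2\ne\cdots\ne A_m}L^2(A_1)^\circ\otimes\cdots\otimes L^2(A_m)^\circ .$$
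Here the $A_k$ run over the free factors, consecutive ones being distinct, and $^\circ$ denotes the orthogonal complement of $1$. A *reduced word* $g_1\cdots g_m$, with $g_k\in A_k$ of trace zero, corresponds to $g_1\otimes\cdots\otimes g_m$. In particular, the $a_w$ are unit vectors in different summands, so they are orthonormal.

Let $P_i$ be the projection onto the summands with $A_1=W^*(u_i)$, and $Q_i$ the projection onto those with $A_1=W^*(h_i)$. All these projections are mutually orthogonal. For any projection $P$, write $P^\perp=1-P$. We have:

$$a_i\ \text{ maps }Q_i^\perp H\text{ isometrically into }P_iH;\tag{1}$$
$$a_i^*\ \text{ maps }P_i^\perp H\text{ isometrically into }Q_iH;\tag{2}$$
$$a_ia_i^*a_i\ \text{ maps }Q_i^\perp H\text{ into }P_iH.\tag{3}$$

Indeed, on these subspaces no cancellation occurs. The three operators simply prepend $u_i\otimes h_i$, $\ h_i^*\otimes u_i^*$ and $u_i\otimes h_ih_i^*h_i$, respectively.

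## 3. The upper bound

Assume $C<\infty$, since otherwise there is nothing to prove.

**Lemma 1 (splitting).** *There are operators $L_i,R_i$ on $H$, of norm at most $C$, such that $a_i=L_i+R_i$ and*
$$L_i=P_iL_i,\qquad R_i=R_iQ_i,\qquad L_i^*L_iQ_i^\perp=Q_i^\perp,\qquad R_iR_i^*P_i^\perp=P_i^\perp .$$

*Proof.* Drop the index $i$. By (1), $E=aQ^\perp a^*$ is the projection onto $aQ^\perp H\subset PH$. So $F=P-E$ is a projection and $FaQ^\perp=0$. Put
$$L=aQ^\perp+FaQ,\qquad R=F^\perp aQ .$$
Then $a=L+R$, $\ L=PL$, $\ R=RQ$ and $\|R\|\le C$. Moreover,
$$L^*L=Q^\perp+Qa^*FaQ,$$
which gives $\|L\|\le C$ and $L^*LQ^\perp=Q^\perp$.

Since $F^\perp=P^\perp+E$, (2) gives $R^*P^\perp=Qa^*P^\perp=a^*P^\perp$. Therefore
$$RR^*P^\perp=F^\perp aa^*P^\perp=P^\perp aa^*P^\perp+a\,(Q^\perp a^*aa^*P^\perp).$$
The first term equals $P^\perp$ by (2). The second vanishes by the adjoint of (3). ∎

**Lemma 2 (cancellation).** *Let $\Pi$ be a projection. Let $V_i$ be operators of norm at most $C$, with mutually orthogonal ranges contained in $\Pi H$, such that $V_i^*V_i\Pi=\Pi$. Then:*

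*(a) The operators $V_x\Pi^\perp$, where $x$ runs over words of all lengths, have norm at most $C$ and mutually orthogonal ranges.*

*(b) For each $m\ge0$ and $\xi\in H$, we have $\sum_{|x|=m}\|\Pi (V_x)^*\xi\|^2\le\|\xi\|^2$.*

*Proof.* Each $V_i$ maps $H$ into $\Pi H$ and is isometric on $\Pi H$. Hence $\|V_x\|\le C$, and $V_x\Pi$ is a partial isometry.

Let $x\ne x'$ with $|x|\le|x'|$. Write $x=zp$ and $x'=zq$, where $z$ is the longest common prefix. Then $q$ is non-empty. The relation $V_i^*V_iV_j=V_j$ cancels $z$ letter by letter, giving
$$(V_x)^*V_{x'}=(V_p)^*V_q .$$
If $p$ is non-empty, this is $0$, because $p$ and $q$ begin with different letters. If $p$ is empty, it is $V_q$, and $\Pi^\perp V_q=0$. This proves (a).

When $|x|=|x'|$, the word $p$ is non-empty. So the partial isometries $V_x\Pi$ with $|x|=m$ have orthogonal ranges, and (b) is Bessel's inequality. ∎

**Proposition 3 (strong Haagerup inequality).** *If $f=\sum_{|w|=n}c_wa_w\in L^2_{hol}$, then $f\in M$ and*
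$$\|f\|\le2C\sqrt{n+1}\,\|f\|_2 .\tag{4}$$

*Proof.* By completeness, it suffices to treat finite sums. Since $R_iL_j=R_iQ_iP_jL_j=0$, expanding the product gives
$$a_w=\sum_{xy=w}L_xR_y .\tag{5}$$
The sum runs over the $n+1$ ways of cutting $w$ in two. Put $\Pi=\sum_iP_i$ and insert $1=\Pi^\perp+\Pi$ at the cut. Then $f=X+Y$, where
$$X=\sum_{|xy|=n}c_{xy}\,L_x\Pi^\perp R_y,\qquad Y^*=\sum_{|xy|=n}\overline{c_{xy}}\,(R_y)^*\,\Pi\,(L_x)^* .$$

We have $P_i\le\Pi\le Q_i^\perp$. By Lemma 1, the hypotheses of Lemma 2 therefore hold for the family $(L_i)$ with the projection $\Pi$. They also hold for the family $(R_i^*)$ with the projection $\Pi^\perp$. Use (a) for the first family, then Cauchy–Schwarz, then (b) for the second family:
$$
\begin{aligned}
\|X\xi\|^2&\le C^2\sum_{|x|\le n}\Big\|\sum_{|y|=n-|x|}c_{xy}\,\Pi^\perp R_y\xi\Big\|^2\\
&\le C^2\sum_{|x|\le n}\Big(\sum_{|y|=n-|x|}|c_{xy}|^2\Big)\Big(\sum_{|y|=n-|x|}\|\Pi^\perp R_y\xi\|^2\Big)\\
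&\le C^2\,\|\xi\|^2\sum_{|xy|=n}|c_{xy}|^2\\
&=C^2(n+1)\,\|f\|_2^2\,\|\xi\|^2 .
\end{aligned}
$$
The operator $Y^*$ has the same form as $X$, with the two families exchanged and words read backwards. So it satisfies the same bound. Adding the bounds for $\|X\|$ and $\|Y\|$ gives (4). ∎

**Proof of the upper bound in Theorem A.** Write $f\in L^2_{hol}$ as the orthogonal sum of its homogeneous parts $f_n$, and put $r=e^{-t}$. By (4) and Cauchy–Schwarz,
$$\|D_tf\|\le2C\sum_{n\ge0}r^n\sqrt{n+1}\,\|f_n\|_2\le2C\Big(\sum_{n\ge0}(n+1)r^{2n}\Big)^{1/2}\|f\|_2=\frac{2C}{1-r^2}\,\|f\|_2 .\qquad∎$$

## 4. The lower bound

Fix a generator $a=uh$ and put $b=aa^*-1$. For $0<s<1$, let
$$\psi=\psi_s=\sum_{n\ge0}s^na^n,\qquad\text{so that}\qquad\|\psi_s\|_2=(1-s^2)^{-1/2}.$$
The series converges in operator norm, by (4) applied to the one-element family $\{a\}$.

Since $\psi-1=s\psi a$, we have $(\psi-1)(\psi-1)^*=s^2\psi(1+b)\psi^*$. Rearranging gives
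$$(1-s^2)\,\psi\psi^*=(\psi+\psi^*-1)+s^2\,\psi b\psi^* .\tag{6}$$

The element $g=hh^*-1$ has trace zero and $\|g\|_2=\sigma$. Hence, for $j,k\ge0$,
$$a^jb\,a^{*k}=(uh)^j\,u\,g\,u^*\,(h^*u^*)^k$$
is a reduced word of odd length $2(j+k)+3$ and of $L^2$-norm $\sigma$.

These words are mutually orthogonal. This is clear when their lengths differ. If $j+k=j'+k'$ and $j<j'$, then their letters in position $2j+3$ are $u^*$ and $u$, which are orthogonal. Consequently
$$\|\psi b\psi^*\|_2=\sigma\Big(\sum_{j,k\ge0}s^{2j+2k}\Big)^{1/2}=\frac{\sigma}{1-s^2}.$$

The element $\psi+\psi^*-1$ is a sum of reduced words of even length, so it is orthogonal to $\psi b\psi^*$. Thus (6) gives
$$\|\psi\|\,\|\psi\|_2\ \ge\ \|\psi\psi^*\|_2\ \ge\ \frac{\sigma s^2}{(1-s^2)^2},\qquad\text{and so}\qquad\|\psi_s\|\ge\frac{\sigma s^2}{(1-s^2)^{3/2}} .$$

With $r=e^{-t}$, we have $D_t\psi_r=\psi_{r^2}$. Therefore
$$\frac{\|D_t\psi_r\|}{\|\psi_r\|_2}\ \ge\ \frac{\sigma r^4(1-r^2)^{1/2}}{(1-r^4)^{3/2}}=\frac{\sigma r^4}{(1+r^2)^{3/2}(1-r^2)}\ \ge\ \frac{\sigma r^4}{\sqrt8\,(1-r^2)} .$$
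This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

If $|\zeta|=1$, then $\zeta u_i$ is again a Haar unitary, so $(\zeta a_i)$ and $(a_i)$ have the same joint $*$-distribution. Hence $\tau$ vanishes on monomials of non-zero charge. It follows that
$$L^2(M)=\bigoplus_{k\in\mathbb Z}K_k,$$
where $K_k$ is the closed span of the monomials of charge $k$.

Let $t>0$ and $r=e^{-t}$. The vectors $e_k=\sqrt{1-r^2}\sum_{m\ge0}r^m\delta_{k+m}$ in $\ell^2(\mathbb Z)$ satisfy $\langle e_j,e_k\rangle=r^{|j-k|}$. Define an isometry $W:L^2(M)\to L^2(M)\otimes\ell^2(\mathbb Z)$ by $W\xi=\xi\otimes e_k$ for $\xi\in K_k$. Then
$$\Phi_t(x)=W^*(x\otimes1)W$$
is a normal, unital, completely positive map from $M$ to $B(L^2(M))$.

A monomial $x$ of charge $q$ maps each $K_k$ into $K_{k+q}$, so $\Phi_t(x)=r^{|q|}x$. Monomials span a $\sigma$-weakly dense subspace of $M$. By normality, $\Phi_t(M)\subset M$, $\ \tau\circ\Phi_t=\tau$ and $\Phi_t\Phi_{t'}=\Phi_{t+t'}$. Finally, $a_w$ has charge $|w|$, so $\Phi_t$ extends $D_t$. ∎

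## 6. A remark on operator coefficients

The proof of Proposition 3 also applies to finitely many matrix coefficients $c_w$. Let $\Gamma_k$ be the block matrix $(c_{xy})_{|x|=k,\,|y|=n-k}$. Replace the Cauchy–Schwarz step by
$$\sum_{|x|=k}\Big\|\sum_{|y|=n-k}(c_{xy}\otimes1)\eta_y\Big\|^2\le\|\Gamma_k\|^2\sum_{|y|=n-k}\|\eta_y\|^2,\qquad\eta_y=(1\otimes\Pi^\perp R_y)\xi,$$
and use $\Gamma_k^*$ for $Y^*$. The result is
$$\Big\|\sum_{|w|=n}c_w\otimes a_w\Big\|\le2C\Big(\sum_{k=0}^n\|\Gamma_k\|^2\Big)^{1/2}.$$
This is de la Salle's operator norm inequality [dlS], with $2C$ in place of $4^5\sqrt e\,C^2$.
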